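\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Th}{\mathcal T}
\newcommand{\D}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title[Invariant tori without twist]{Invariant tori for singly thermostated hamiltonians without a twist hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a real-analytic hamiltonian with one degree of freedom be weakly coupled to an arbitrary real-analytic single thermostat. If the thermostat variable does not stall over the saddles of the hamiltonian, then the measure of the invariant tori stays bounded away from zero as the coupling tends to zero. If there are no saddles, this measure tends to one. No twist condition is assumed and the temperature is arbitrary. A smooth version is also proven. Two examples show that neither the condition at the saddles nor analyticity can be omitted. This extends a theorem of Butler on four particular thermostats.
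\end{abstract}

\maketitle

\section{Introduction}

A thermostat is a deterministic substitute for a heat bath at temperature $T=1/\beta$. The best known is that of Nos\'e and Hoover \cite{nose,hoover}, which couples a hamiltonian $H(q,p)$ to one extra variable $\xi$:
\[
\dot q=H_p,\qquad \dot p=-H_q-\eps\xi p,\qquad \dot\xi=\eps(pH_p-T).
\]
These equations preserve an extension of the Gibbs measure, and one would like them to be ergodic. Invariant tori prevent this. Many other thermostats with one extra variable, or \emph{single thermostats}, have been proposed as remedies \cite{wk,tbs,hsh,ramshaw}. This paper shows that at weak coupling the tori are present for essentially every design.

Let $\Sigma=\R$ or $\T^1$. Call a $C^\infty$ function $H:T^*\Sigma\to\R$ \emph{admissible} if it is proper, is bounded below and has finitely many critical points. These may be degenerate. A \emph{saddle} is a critical point that is not a local extremum.

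A \emph{thermostat} is a vector field $\Th$ on $P=T^*\Sigma\times\R$ such that $Y_\eps=X_H+\eps\Th$ preserves a probability measure $\mu$, and whose mean effect on $(H,\xi)$ is integrable and not zero (definition~\ref{def:th}). It is \emph{stall-free} if $\xi$ moves in a definite direction over the saddles (definition~\ref{def:sf}). Averaging $\Th$ gives a vector field $R$ in the variables $(H,\xi)$, with a canonically normalized hamiltonian $\Psi$ (\S\ref{sec:ave}). Let $\Pi\subset P$ be the open set of states whose averaged orbit is a closed curve that meets no separatrix. An \emph{invariant torus} is an invariant, $C^1$-embedded $2$-torus, and $m(\eps)$ denotes the inner $\mu$-measure of the union of the invariant tori of $Y_\eps$.

\begin{theorem}\label{thm:A}
Let $H$ be real-analytic and admissible, and let $\Th$ be any real-analytic, stall-free thermostat for $H$. Then
\[
\liminf_{\eps\to0}m(\eps)\ \ge\ \mu(\Pi)\ >\ 0 .
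\]
If $H$ has no saddle, then every thermostat is stall-free and $\lim_{\eps\to0}m(\eps)=1$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $H$ be admissible and let $\Th$ be a $C^\infty$ stall-free thermostat.
\begin{enumerate}
\item There is an $E>0$ such that $m(\eps)>0$ for all $\eps\in(0,E)$ outside a set of Hausdorff dimension zero.
\item Suppose that $H$ is Morse and that either {\rm(a)} $\Psi$ is not identically zero over the separatrices, or {\rm(b)} $H$ has no saddle and $R$ is complete on the closed half-plane $H\ge\min H$. Then $\liminf_{\eps\to0}m(\eps)>0$.
\end{enumerate}
\end{theorem}

The closest earlier result is Butler's \cite[Theorem 1.1]{butler}, which builds on work of Legoll, Luskin \& Moeckel \cite{llm1,llm2}. It concerns four thermostats, recalled in \S\ref{sec:sep}. The hamiltonian is real-analytic and \emph{well-behaved}; in particular it is admissible and Morse, has no local maxima, and satisfies
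\begin{equation}\label{eq:mom}
p^{k-1}e^{-\beta H},\quad p^kH_p\,e^{-\beta H}\ \in L^1(T^*\Sigma)\qquad\text{for odd }k\ge1 .
\end{equation}
The conclusion is that $m(\eps)>0$ for small $\eps$, with finitely many temperatures excepted for the Watanabe--Kobayashi family. That theorem is contained in the following special case.

\begin{corollary}\label{cor}
Let $H$ be admissible and satisfy \eqref{eq:mom}. Then $\liminf_{\eps\to0}m(\eps)>0$ for
\begin{enumerate}
\item the Nos\'e--Hoover, logistic and Hoover--Sprott--Hoover thermostats, and the Watanabe--Kobayashi thermostats with $k=1$, at every temperature, if $H$ is real-analytic \emph{or} Morse;
\item the Watanabe--Kobayashi thermostats with $k\ge3$, if $H$ is real-analytic and well-behaved and $T$ is not one of the finitely many balanced temperatures of \S\ref{sec:wk}.
\end{enumerate}
\end{corollary}

One might hope that every single thermostat has a positive measure set of tori for all small $\eps$. This is false, for two separate reasons.

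\begin{theorem}\label{thm:C}
Let $\mu$ have density proportional to $\exp(-\beta(H+\xi^2/2))$.
\begin{enumerate}
\item For $H=\frac12p^2+\frac12(q^2-1)^2$ and $\beta=2$ there is a real-analytic thermostat, independent of $\eps$, such that $Y_\eps$ has no invariant torus for any $\eps\ne0$.
\item For $H=\frac12(p^2+q^2)$ and $\beta=1$ there are a $C^\infty$ thermostat and a sequence $\eps_n\searrow0$ such that each $Y_{\eps_n}$ is ergodic. In particular $m(\eps_n)=0$.
\end{enumerate}
\end{theorem}

The proofs in \cite{llm1,llm2,butler} require a twist condition: the period of $R$ must not be constant. It is a hypothesis of the abstract result \cite[Theorem 4.1]{butler}, and is checked there for each thermostat in turn. The later extension to more degrees of freedom \cite{butler2} assumes R\"ussmann non-degeneracy. The twist condition can fail, as in \S\ref{sec:ak}.

Theorem~\ref{thm:A} is proven in three parts. First, a conservation law for $\Psi$ on the Reeb graph of $H$ produces closed averaged orbits. Second, a family of such orbits without twist must fill a disc about an isochronous centre. Third, on this disc either a twist appears at a higher order in $\eps$, or the return map is conjugate to a rotation for \emph{every} small $\eps$. The return map and the use of the Reeb graph come from \cite{llm1,butler}. The third part is a parametric relative of R\"ussmann's linearization theorem \cite{russmann}, which needs a Diophantine frequency. A similar rigidity is known for families of holomorphic germs in one variable \cite[Appendix A]{abc}.

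Two questions are left open: the balanced temperatures in Corollary~\ref{cor}(2), and whether the thermostat in Theorem~\ref{thm:C}(2) can be independent of $\eps$.

Thermostats are defined in \S\ref{sec:st}, and \S\ref{sec:pre} collects background. Theorems~\ref{thm:A} and~\ref{thm:B} are proven in \S\ref{sec:weak}, and Corollary~\ref{cor} and Theorem~\ref{thm:C} in \S\ref{sec:ex}.

\section{Single Thermostats}\label{sec:st}

Smooth means $C^\infty$. The hamiltonian $H$ is always admissible and $X_H=H_p\partial_q-H_q\partial_p$. A \emph{cycle} is a component of a level set of $H$ that contains no critical point. Let $\mu=\rho\,\D q\wedge\D p\wedge\D\xi$ be a probability measure on $P$ with smooth density $\rho>0$.

\begin{definition}\label{def:th}
A \emph{thermostat} for $H$ is a vector field $\Th=\Th_\eps$ on $P$, jointly smooth in the point and in $\eps$ near $0$, such that
\begin{enumerate}
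\item $Y_\eps=X_H+\eps\Th_\eps$ has zero divergence with respect to $\mu$ for all $\eps$;
\item the time averages of $\D H(\Th_0)$ and $\D\xi(\Th_0)$ over the cycles are $\mu$-integrable;
\item these two averages are not both identically zero.
\end{enumerate}
It is \emph{real-analytic} if $\rho$ is real-analytic and $\Th$ is jointly real-analytic.
\end{definition}

This is adapted from \cite[Definition 2.1]{butler}, which also permits dependence on $\eps$. The sign conditions imposed there are weakened to (3), and properness of $-\ln\rho$ is replaced by (2). Some condition like (2) is needed. If $\rho$ is proportional to $e^{-\beta(H+\xi^2/2)}$, then $e^{\beta\xi^2/2}\partial_\xi$ satisfies (1) and (3), but makes $\xi$ strictly monotone.

\begin{definition}\label{def:sf}
$\Th$ is \emph{stall-free} if, for each component $v$ of a level set of $H$, the function $\D\xi(\Th_0)$ is either everywhere positive or everywhere negative on $\{\text{saddles in }v\}\times\R$.
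\end{definition}

For the Nos\'e--Hoover thermostat this function equals $-T$ over every critical point.

\section{Preliminary Materials}\label{sec:pre}

A component of a level set of $H$ that contains a critical point is a \emph{vertex}. Vertices have zero area. Since $H$ is a trivial fibration between consecutive critical values, the cycles form finitely many maximal families, the \emph{edges}. Each edge $e$ is parameterized by the value $h$ of $H$ in an open interval $I_e$, and accumulates on one vertex at each finite end of $I_e$. Every cycle separates $T^*\Sigma$, so the resulting Reeb graph $\Gamma_H$ is a tree.

A vertex is either a local extremum or a \emph{saddle vertex}, all of whose critical points are saddles. If there are no saddles, then $\Gamma_H$ is one edge joining the minimum to infinity.

Let a cycle approach a saddle vertex $v$. It comes arbitrarily close to a saddle and does not shrink to a point, so its period tends to infinity. The time it spends outside a given neighbourhood of the saddles is bounded, because the rest of $v$ is covered by finitely many flow boxes. Hence, if $C$ is continuous on $P$ and positive over the saddles in $v$, then
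\begin{equation}\label{eq:slow}
\oint C\,\D t\to+\infty\qquad\text{locally uniformly in }\xi .
\end{equation}

Say that a family of maps \emph{fills} a set if the part of that set not covered by $C^1$ invariant circles has area tending to zero. Write $r_\alpha$ for rotation by $\alpha$, either of the plane or of an annulus with angle-action coordinates $(\varphi,J)$. Three known theorems are used.

\begin{description}
\item[KAM \cite{moser,lazutkin,poschel}] Let $\eta$ be smooth with $\eta'\ne0$ near a compact interval $I$. A sequence of exact area-preserving maps that converges in $C^\infty$ to $(\varphi,J)\mapsto(\varphi+\eta(J),J)$ near $\T^1\times I$ fills $\T^1\times I$. The circles may be taken essential and minimal.
\item[Herman \cite{fk}] An elliptic fixed point of a smooth area-preserving map, with Diophantine rotation number, is accumulated by a positive measure set of smooth invariant circles.
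\item[Anosov--Katok \cite{ak,fayadkatok}] Every $C^\infty$ neighbourhood of a rotation of the closed disc contains an ergodic area-preserving diffeomorphism that agrees with some rotation to infinite order along the boundary.
\end{description}

\begin{lemma}\label{lem:kam}
Let $F_n=r_{\alpha_n}\circ(\id+\delta_n\eta(J)\partial_\varphi+o(\delta_n))$ be exact area-preserving maps, where $0\ne\delta_n\to0$, the $\alpha_n$ are arbitrary, and the error is measured in $C^\infty$ near $\T^1\times I$. Then $F_n$ fills $\T^1\times\{J\in I:\eta'(J)\ne0\}$.
\end{lemma}

\begin{proof}
By exhaustion, assume that $\eta'\ne0$ on $I$. Let $k_n=\lfloor1/|\delta_n|\rfloor$. Conjugation by a rotation changes neither $\eta\,\partial_\varphi$ nor the size of the error. By the convergence of Euler's method, every subsequence has a further subsequence along which $F_n^{k_n}$ tends in $C^\infty$ to a map $(\varphi+\alpha\pm\eta(J),J)$. Apply the KAM theorem to these iterates. If $\gamma$ is an essential minimal circle of $F_n^{k_n}$, then so is $F_n(\gamma)$. The two meet by exactness, so they are equal.
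\end{proof}

\section{Weakly Coupled Single Thermostats}\label{sec:weak}

\subsection{Averaging}\label{sec:ave}

To an edge $e$ associate the strip $S_e=I_e\times\R$, with coordinates $(h,\xi)$. Its closure $\bar S_e$ has one \emph{side} for each vertex of $e$. Condition (1) at $\eps=0$ says that $\rho$ is constant on cycles. So $\rho$ is a smooth function on $S_e$, continuous and positive on $\bar S_e$. Integrating over one period of $X_H$, put
\[
b=\oint\D H(\Th_0)\,\D t,\quad c=\oint\D\xi(\Th_0)\,\D t,\quad R=b\,\partial_h+c\,\partial_\xi,\quad \omega=\rho\,\D h\wedge\D\xi .
\]
A \emph{closed orbit} is a non-constant periodic orbit of $R$ in an open strip $S_e$. The set $\Pi$ consists of the points of $P$ that lie over closed orbits.

By (1), $\iota_{\Th_0}\mu$ is closed. Since $H^2(P)=0$, it equals $\D\Lambda$ for a $1$-form $\Lambda$. Define the \emph{flux}
\[
\Psi(h,\xi)=\Psi_e(h,\xi)=\oint_{\gamma_h\times\{\xi\}}\Lambda ,
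\]
where the cycle $\gamma_h\in e$ is oriented by $X_H$. With $t$ the time along the cycles, $\mu=\rho\,\D t\wedge\D h\wedge\D\xi$. Stokes' theorem gives
\begin{equation}\label{eq:ham}
\partial_h\Psi=-\rho c,\qquad\partial_\xi\Psi=\rho b,\qquad\text{that is,}\qquad\iota_R\omega=\D\Psi .
\end{equation}
Condition (2) says that $\nabla\Psi_e\in L^1(S_e,\D h\,\D\xi)$.

\begin{lemma}\label{lem:flux}
$\Lambda$ can be chosen so that the following hold.
\begin{enumerate}
\item $\Psi_e$ extends continuously to $\bar S_e$ and is smooth along the sides. It vanishes on the side of a local extremum.
\item At a saddle vertex $v$ of height $h_v$, the sum of $\Psi_e(h_v,\xi)$ over the edges above $v$ equals the sum over the edges below $v$.
\item For $\delta>0$, every component of $\{|\Psi_e|\ge\delta\}\subset\bar S_e$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\subset T^*\Sigma$ be a compact region bounded by cycles. By Stokes' theorem, the signed sum of $\Psi$ over $\partial B$ is $\int_B\rho\,\D\xi(\Th_0)\,\D q\,\D p$. Take $B$ to be a sub-annulus of an edge, or a shrinking neighbourhood of a vertex. This proves (1) and (2), because vertices have zero area.

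The same integral is bounded in modulus by $N(\xi)=\sum_e\int_{I_e}|\partial_h\Psi_e|\,\D h$, and $N\in L^1(\R)$. Thus
\begin{equation}\label{eq:N}
|\Psi(h,\xi)|\le N(\xi)
\end{equation}
for contractible cycles. Also, on each unbounded edge there are $h_j\to\infty$ with $\int|\partial_\xi\Psi(h_j,\xi)|\,\D\xi\to0$.

For an essential cycle $\gamma$ on the cylinder, let $\Theta(\gamma,\xi)=\pm\Psi$ be the integral of $\Lambda$ with the orientation for which $\oint\D q>0$. Then $|\Theta(\gamma,\xi)-\Theta(\gamma',\xi)|\le N(\xi)$. The unbounded edges of the cylinder are essential, and comparison with $\gamma_{h_j}$ gives
\[
|\Theta(\gamma,\xi)-\Theta(\gamma',\xi')|\le N(\xi)+N(\xi').
\]
So $\Theta(\gamma',\xi_n)$ has a limit when $N(\xi_n)\to0$. Subtract a multiple of $\D q$ from $\Lambda$ to make this limit zero. Then \eqref{eq:N} holds for all cycles.

It follows that $|\Psi|<\delta$ on lines $\xi=\text{const}$ arbitrarily far out in both directions, and on the lines $h=h_j$ for large $j$. This proves (3).
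\end{proof}

This normalization is fixed from now on. Hypothesis (a) of Theorem~\ref{thm:B} means that $\Psi$ is non-zero at some point of some side.

\begin{lemma}\label{lem:ret}
Let $B\subset S_e$ be a compact rectangle. For small $\eps$ and in suitable coordinates, the return map of $Y_\eps$ to a section over $B$ preserves $\omega$ and has the form
\[
f_\eps=\id+\eps R+O(\eps^2).
\]
It is smooth in $(h,\xi,\eps)$, and real-analytic if $H$ and $\Th$ are. If $f_\eps$ fills an open set $O\subset B$, then the points of $P$ over $O$ that lie on no invariant torus have measure tending to zero.
\end{lemma}

\begin{proof}
Take as section the product of a gradient line of $H$ with the $\xi$-axis. The expansion follows from $\dot h=\eps\,\D H(\Th)$ and $\dot\xi=\eps\,\D\xi(\Th)$. The return map preserves the restriction $\rho_\eps\,\D h\wedge\D\xi$ of $\iota_{Y_\eps}\mu$, where $\rho_0=\rho$. The equation $\int_0^{\xi'}\rho(h,s)\,\D s=\int_0^\xi\rho_\eps(h,s)\,\D s$ defines a change of coordinates $\id+O(\eps)$ that turns this form into $\omega$. It alters the map by $O(\eps^2)$. Finally, an invariant circle sweeps out an invariant torus, and a set of small area sweeps out a set of small measure in one return.
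\end{proof}

Since $f_\eps$ preserves area on a rectangle, it is exact on any annulus inside it.

\subsection{Closed orbits of the averaged hamiltonian}

Let $\Th$ be stall-free, let $v$ be a saddle vertex and let $e$ be an edge at $v$. By \eqref{eq:slow} and \eqref{eq:ham}, there is a sign $\sigma(v,e)$ such that the inward derivative of $\sigma(v,e)\Psi_e$ tends to $+\infty$ at the side of $v$, locally uniformly in $\xi$. This sign takes one value on the edges above $v$ and the opposite value on those below. So Lemma~\ref{lem:flux}(2) reads
\begin{equation}\label{eq:kir}
\sum_e\sigma(v,e)\,\Psi_e(h_v,\xi)=0 .
\end{equation}

\begin{lemma}\label{lem:omega}
Let $\Th$ be stall-free and suppose that $\Psi$ is not zero on all sides. Then there are an edge $e$, a sign $s$, a number $\ell>0$ and a component $\Omega$ of $\{s\Psi_e>\ell\}\subset\bar S_e$ such that
\begin{enumerate}
\item $\Omega$ is bounded and misses the sides, but $\bar\Omega$ meets them;
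\item if $y\in\bar\Omega$ lies on the side of $v$, then $\sigma(v,e)=s$, and $s\Psi_e\le\ell$ on that side near $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $(v,e)$ an \emph{exit} if $\sigma(v,e)\Psi_e(x)>0$ at some point $x$ of the side of $v$. Exits exist by \eqref{eq:kir}. Choose one for which the branch of $\Gamma_H$ that leaves $v$ through $e$ has the fewest edges. Put $s=\sigma(v,e)$ and $\delta=s\Psi_e(x)/2$. Let $K$ be the component of $\{s\Psi_e\ge\delta\}$ containing $x$; it is compact. Let $\ell>\delta$ be the maximum of $s\Psi_e$ on the intersection of $K$ with the sides. It is attained at a point $x'$ on the side of a saddle vertex $v'$.

Suppose that $\sigma(v',e)=-s$. Then $v'\ne v$, and the term of $e$ in \eqref{eq:kir} at $v'$ is negative at $x'$. So there is an exit $(v',e')$ with $e'\ne e$. Its branch is smaller, a contradiction.

Hence $s\Psi_e$ increases along a short segment that enters the strip at $x'$. Let $\Omega\subset K$ be the component of $\{s\Psi_e>\ell\}$ containing this open segment. The choice of $\ell$ gives (1). For $y$ as in (2), $s\Psi_e(y)=\ell>\delta$, so $K$ contains a neighbourhood of $y$. Thus $s\Psi_e\le\ell$ on the side near $y$. Since $y\in\bar\Omega$, the function $s\Psi_e$ cannot decrease into the strip there.
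\end{proof}

\begin{lemma}\label{lem:closed}
If $\Th$ is stall-free, then $\mu(\Pi)>0$. If $H$ and $\Th$ are real-analytic and $H$ has no saddle, then $\mu(\Pi)=1$.
\end{lemma}

\begin{proof}
A compact regular level curve of $\Psi$ in $S_e$ is a closed orbit, and so are the nearby level curves. Thus one such curve suffices for the first claim. If Lemma~\ref{lem:omega} applies, Sard's theorem gives one in $\Omega$. Otherwise $\Psi$ vanishes on all sides. By Lemma~\ref{lem:flux}(3), every non-zero regular level then consists of closed orbits. Some such level is non-empty, because $R\not\equiv0$.

If there is no saddle, there is one strip and $\Psi$ vanishes on its side. A non-constant real-analytic function has countably many critical values, and its level sets are null. So almost every point lies on a non-zero regular level.
\end{proof}

\subsection{The period function}

A \emph{period annulus} is a component of the union of the closed orbits. Its orbits are nested, and $\Psi$ is strictly monotone across them. It is \emph{isochronous} if they all have the same period.

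\begin{lemma}\label{lem:disc}
Let $A$ be an isochronous period annulus with period $\tau$. Then there is a non-degenerate centre $x_0$ of $R$ such that $U=A\cup\{x_0\}$ is an open disc. No point of $\partial U\cap S_e$ has an orbit defined in $S_e$ for all times in $[0,\tau]$. If $R$ extends smoothly to a side and is tangent to it, the same is true with that side included.
\end{lemma}

\begin{proof}
Let $K$ be the intersection of the closed discs bounded by the orbits in $A$. It is non-empty, compact, invariant and disjoint from $A$. Let $y\notin A$ be a limit of points $y_n\in A$, with orbit defined on $[0,\tau]$. The time-$\tau$ map fixes $y$. If $y$ were on a closed orbit it would belong to $A$, so $y$ is a rest point. The orbits of the $y_n$ then shrink to $y$. They all surround $K$, so $K=\{y\}$.

Any point of $\partial K$ is such a limit. Hence $K$ is a point $x_0$, and there is no other such limit. The flow is a non-trivial circle action on $U$. By Bochner's linearization theorem its linear part at $x_0$ is a non-trivial rotation.
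\end{proof}

\begin{lemma}\label{lem:twist}
Under the hypotheses of Theorem~\ref{thm:B}(2), some period annulus is not isochronous.
\end{lemma}

\begin{proof}
In case (b), the Morse lemma shows that $b$ and $c$ extend smoothly to the side, where $b=0$. This is the extension assumed complete. A period annulus exists by Lemma~\ref{lem:closed}. If it were isochronous, its disc would have a boundary point in the closed half-plane, contradicting Lemma~\ref{lem:disc}.

In case (a), take $\Omega$ from Lemma~\ref{lem:omega} and write $\Psi$ for $s\Psi_e$. Suppose that a closed orbit in $\Omega$ lies in an isochronous annulus, with disc $U$. Orbits in $\Omega$ stay in compact subsets of $S_e$. So $\Omega$ misses $\partial U$, and $\Omega\subset U$. The maximum of $\Psi$ in $\Omega$ is at $x_0$, which is the only critical point in $\bar U\cap S_e$. Therefore, for $a$ slightly larger than $\ell$, the set $\Omega\cap\{\Psi=a\}$ is a single closed orbit with constant period $\tau(a)$. We show that nevertheless $\tau'(a)\to+\infty$ as $a\searrow\ell$.

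Near a side met by $\bar\Omega$, put $u=|h-h_v|$ and $Q=|c|$, so that $\Psi_u=\rho Q$. In Morse coordinates with $u=x_1x_2$, each passage of the cycle near a saddle contributes
\[
\int_{u/\delta}^{\delta}k(x_1,u/x_1,\xi)\,\frac{\D x_1}{x_1}
\]
to $Q$, with $k$ smooth and positive. The $u$-derivative of this integral, multiplied by $u$, is
\[
-k(u/\delta,\delta,\xi)+\int_{u/\delta}^\delta \partial_2k(u/x_2,x_2,\xi)\,\D x_2\ \longrightarrow\ -k(0,0,\xi).
\]
The rest of $Q$ is smooth up to $u=0$. Hence $Q\asymp\ln(1/u)$ and $-Q_u\asymp1/u$, locally uniformly in $\xi$.

Each point of $\bar\Omega$ on a side has a small rectangular neighbourhood, with $0\le u\le u_0$, in which these estimates hold, $\Psi_u\ge1$, $\Psi\le\ell$ at $u=0$ and $\Psi>\ell$ at $u=u_0$. The part of the rectangle where $\Psi>\ell$ is connected, so it lies in $\Omega$. For $a$ near $\ell$, the closed orbit crosses the rectangle as a graph $u=u(a,\xi)$, and $\partial_au=1/(\rho Q)$.

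Choose finitely many smooth functions $\chi_j\ge0$, supported in such rectangles, whose sum is $1$ near the points of $\bar\Omega$ on the sides. Use them to split the period integral. The part with weight $1-\sum\chi_j$ is smooth up to $a=\ell$, since $\partial\Omega\cap S_e$ contains no critical point. The other parts are $\tau_j(a)=\int\chi_jQ^{-1}\D\xi$, and
\[
\tau_j'(a)=\int\left(\frac{\partial_u\chi_j}{\rho Q^2}-\frac{\chi_jQ_u}{\rho Q^3}\right)\D\xi
\ \ge\ -C+\frac1C\int\frac{\chi_j\,\D\xi}{u\ln^3(1/u)} .
\]
Take $y\in\bar\Omega$ on a side and $j$ with $\chi_j(y)>0$. The restriction of $\Psi$ to the side is smooth and has the local maximum $\ell$ at $y$. So $u(a,\xi)\le C(a-\ell)$ whenever $|\xi-\xi(y)|\le(a-\ell)^{1/2}$. The last integral is therefore at least a constant times $(a-\ell)^{-1/2}|\ln(a-\ell)|^{-3}$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
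In angle-action coordinates on a period annulus, $R=\eta(J)\partial_\varphi$. If $\eta$ is not constant, then Lemmas~\ref{lem:kam} and~\ref{lem:ret} give $\liminf m(\eps)>0$. With Lemma~\ref{lem:twist}, this proves (2).

For (1), a period annulus exists by Lemma~\ref{lem:closed}, and we may assume that it is isochronous. Apply the implicit function theorem to $(f_\eps-\id)/\eps$ at its centre. This gives a smooth family of fixed points with multipliers $e^{\pm i\alpha(\eps)}$, where $\alpha(0)=0$ and $\alpha'(0)\ne0$. Herman's theorem applies whenever $\alpha(\eps)/2\pi$ is Diophantine. The remaining numbers form a set of Hausdorff dimension zero.
\end{proof}

\subsection{The isochronous case}

\begin{proposition}\label{prop}
Let $D$ be a closed disc centred at $0$ in the $z$-plane. Let
\[
f_\alpha=r_\alpha+\alpha^2g(\,\cdot\,,\alpha),\qquad g=O(|z|^2),
\]
be area-preserving and jointly real-analytic near $D\times\{0\}$. Then $f_\alpha$ fills $D$ as $\alpha\to0$.
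\end{proposition}

\begin{proof}
Let $\varphi=\arg z$ and $J=|z|^2/2$, and write $\langle N\rangle$ for the average of a function $N$ over rotations. Complexify by treating $w=\bar z$ as an independent variable, so that $r_\alpha(z,w)=(e^{i\alpha}z,e^{-i\alpha}w)$. Fix $\delta,\varrho\in(0,\frac12)$ such that $g$ is holomorphic and bounded on the product of the $4\delta$-neighbourhood of $D$ in $\mathbf C^2$ with $\Delta=\{|\alpha|<2\varrho\}$.

\smallskip
\emph{Step 1: averaging to higher order.} Suppose that, after a change of variables,
\[
f_\alpha=r_\alpha\circ\big(\id+\alpha^kX_N+O(\alpha^{k+1})\big),
\]
where $N=O(|z|^3)$ is real-analytic near $D$. Initially this holds with $k=2$. Choose a real-analytic $W=O(|z|^3)$ with $\partial_\varphi W=N-\langle N\rangle$. Since $W\circ r_\alpha=W+\alpha\,\partial_\varphi W+O(\alpha^2)$, conjugation by the time-$\alpha^{k-1}$ map of $X_W$ replaces $N$ by $\langle N\rangle$.

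Now $X_{\langle N\rangle}=\eta(J)\partial_\varphi$, with $\eta$ real-analytic and $\eta(0)=0$. If $\eta\not\equiv0$, then $\eta'\ne0$ almost everywhere and Lemma~\ref{lem:kam} finishes the proof. If $\eta\equiv0$, repeat with $k+1$. Assume from now on that this process never stops, and return to the original variables.

For irrational $\alpha/2\pi$, each Birkhoff invariant of $f_\alpha$ at $0$ is a polynomial without constant term in the non-linear Taylor coefficients. The coefficients of this polynomial are rational in $e^{i\alpha}$. So the invariant is meromorphic on $\Delta$. It is unchanged by the conjugations above, so it is $O(\alpha^k)$ for every $k$. Hence all Birkhoff invariants vanish identically.

\smallskip
\emph{Step 2: the resonances are removable.} We show that $f_\alpha$ has a formal linearization in $(z,w)$ whose coefficients are holomorphic on $\Delta$. Suppose that a formal area-preserving conjugation, holomorphic on $\Delta$ and real for real $\alpha$, has brought $f_\alpha$ to the form $r_\alpha\circ\exp X_N$. Here $N=N_n+N_{n+1}+\cdots$ is a sum of homogeneous terms, $n\ge3$, and
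\[
N_n=\sum_{j+k=n}a_{jk}(\alpha)z^jw^k,\qquad a_{kj}=\overline{a_{jk}}\quad\text{for real }\alpha .
\]
Let $W=W_n+\dots+W_{2n-2}$ be the solution with zero average of $W\circ r_\alpha-W=N-\langle N\rangle$ in these degrees. It is meromorphic in $\alpha$, and
\[
W_n=\sum_{j\ne k}\frac{a_{jk}\,z^jw^k}{e^{i(j-k)\alpha}-1}.
\]
Conjugation by $\exp X_W$ gives
\[
r_\alpha\circ\exp(-X_{W\circ r_\alpha})\circ\exp X_N\circ\exp X_W=r_\alpha\circ\exp X_{N'} .
\]
Below degree $2n-2$ one has $N'=\langle N\rangle$, which vanishes there because the Birkhoff invariants do. In particular $W_n\circ r_\alpha=W_n+N_n$. The Baker--Campbell--Hausdorff formula now gives
\[
N'_{2n-2}=\langle N_{2n-2}\rangle\pm\tfrac12\{N_n,W_n\},
\]
with a sign that depends on conventions. The average of this term is a Birkhoff invariant, so it too vanishes. Thus $\langle\{N_n,W_n\}\rangle$ is holomorphic on $\Delta$. Up to a non-zero constant, it equals
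\[
(zw)^{n-1}\sum_{j\ne k}\frac{(j-k)\,a_{jk}a_{kj}}{e^{i(k-j)\alpha}-1}.
\]
The denominators have only real, simple zeros. At a real point $\alpha_0$ the residue of the sum is $i\sum|a_{jk}(\alpha_0)|^2$, taken over the pairs $j\ne k$ with $e^{i(j-k)\alpha_0}=1$. So each of these $a_{jk}(\alpha_0)$ is zero, and $W_n$ is holomorphic on $\Delta$. Conjugation by $\exp X_{W_n}$ raises $n$ by one. Induction gives the formal linearization.

Call $z^jw^k$ \emph{resonant} if $j-k=1$ in the first component of a map, or $j-k=-1$ in the second. The resonant part of the linearization commutes with all rotations. Compose the linearization on the right with the inverse of this part. The result is a real formal linearization $\id+u$ in which $u$ has no resonant terms. Its coefficients $u_{jk}$ are holomorphic on $\Delta$, and
\begin{equation}\label{eq:conj}
L_\alpha u:=u\circ r_\alpha-r_\alpha u=\alpha^2g(\id+u,\alpha).
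\end{equation}
The operator $L_\alpha$ multiplies a non-resonant monomial by $e^{i(j-k)\alpha}-e^{\pm i\alpha}$, which has modulus at least $c_0|\im\alpha|$. Let $L_\alpha^{-1}$ divide non-resonant terms by this factor and annihilate resonant ones. For non-real $\alpha$, the series $u$ is the unique formal solution of order at least two of
\begin{equation}\label{eq:fix}
u=\alpha^2L_\alpha^{-1}g(\id+u,\alpha).
\end{equation}

\smallskip
\emph{Step 3: convergence near the centre.} Let $\|u\|_s=\sum|u_{jk}|s^{j+k}$. For small $s$, on the ball $\|u\|_s\le s$, the map $u\mapsto g(\id+u,\alpha)$ is bounded by $Cs^2$ and has Lipschitz constant $Cs$. So \eqref{eq:fix} is a contraction of this ball when $s=c_1|\im\alpha|$ with $c_1$ small. This gives
\[
|u_{jk}(\alpha)|\le(c_1|\im\alpha|)^{1-j-k}.
\]
On $|\alpha|=\varrho$ one has $|\varrho^2-\alpha^2|=2\varrho|\im\alpha|$. By the maximum principle,
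\[
|(\varrho^2-\alpha^2)^{j+k-1}u_{jk}(\alpha)|\le(2\varrho/c_1)^{j+k-1}\qquad\text{for }|\alpha|\le\varrho .
\]
Hence $u$ is holomorphic in $(z,w,\alpha)$ near the origin.

\smallskip
\emph{Step 4: continuation to $D$.} Let $V$ be the $\delta$-neighbourhood of $D$ in $\mathbf C^2$. It is convex and invariant under real rotations. A holomorphic function $F$ on $V$ has Fourier components $F_n$, with $F_n\circ r_t=e^{int}F_n$. The norm $\|F\|=\sum_n\sup_V|F_n|$ defines a Banach algebra, on pairs from which $L_\alpha^{-1}$ acts with norm at most $1/(c_0|\im\alpha|)$.

Cauchy's estimates and two integrations by parts in $t$ give $\|\partial^\nu g/\nu!\|\le C\delta^{-|\nu|}$ for each multi-index $\nu$. By Taylor expansion, $u\mapsto g(\id+u,\alpha)$ is bounded and Lipschitz on $\|u\|\le\delta/2$. For small $\alpha$ in the sector $|\re\alpha|<\im\alpha$, the operator $\alpha^2L_\alpha^{-1}$ has norm $O(|\alpha|)$. Iterating \eqref{eq:fix} from $0$ therefore gives a solution that is holomorphic on the product of $V$ with a small sector, and is $O(|\alpha|)$. By uniqueness its Taylor series is $u$.

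Let $V'$ be the set of $x\in V$ such that this solution extends holomorphically to a neighbourhood of $(x,0)$. It is open, and contains $0$ by Step 3. Let $x\in V'$ and suppose that $V$ contains the polydisc of radius $4s$ about $x$. The Taylor coefficients $u_\nu(\alpha)$ at $x$ are holomorphic on a common disc $|\alpha|\le\varrho'$, where $|u_\nu|\le C^{1+|\nu|}$. On the segment $[0,i\varrho']$ they satisfy $|u_\nu|\le\delta(4s)^{-|\nu|}$.

The harmonic measure of this segment in the slit disc tends to $1$ as $\alpha\to0$. The two-constants theorem thus gives $|u_\nu(\alpha)|\le C'(2s)^{-|\nu|}$ for all $\nu$ on a fixed neighbourhood of $\alpha=0$. So $V'$ contains the polydisc of radius $s$ about $x$. Hence $V'$ is closed in $V$, and $V'=V$.

The local extensions agree on the sector, so they define $u$ near $D\times\{0\}$. By the identity theorem $u$ is real and satisfies \eqref{eq:conj}. It vanishes at $\alpha=0$. For all small real $\alpha$, the near-identity map $\id+u$ therefore sends the concentric circles in $D$ to invariant circles of $f_\alpha$.
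\end{proof}

\begin{theorem}\label{thm:fill}
If $H$ and $\Th$ are real-analytic, then the points of $\Pi$ that lie on no invariant torus of $Y_\eps$ have measure tending to zero with $\eps$.
\end{theorem}

\begin{proof}
There are countably many period annuli and $\mu$ is finite. By Lemma~\ref{lem:ret}, it suffices to show that $f_\eps$ fills each compact subset of each annulus. If the annulus is not isochronous, then $\eta'\ne0$ almost everywhere and Lemma~\ref{lem:kam} applies.

Otherwise $R$ generates a real-analytic circle action on the disc $U$ of Lemma~\ref{lem:disc}. Average a real-analytic metric over this action and uniformize it, sending $x_0$ to $0$. This gives a real-analytic coordinate $z$ on $U$ in which the action is by rotations. The density of $\omega$ is then a real-analytic function of $|z|^2$, and a radial change of variables makes it constant. So $R=\eta_0\partial_\varphi$ with $\eta_0\ne0$.

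The implicit function theorem continues $x_0$ to a real-analytic family of fixed points of $f_\eps$. There, the matrix $(\D f_\eps-1)/\eps$ is real-analytic in $\eps$, with simple eigenvalues $\pm i\eta_0$ at $\eps=0$. Hence an affine area-preserving change of variables $\id+O(\eps)$, real-analytic in $\eps$, moves the fixed point to $0$ and makes the linear part $r_\alpha$, where $\alpha=\eta_0\eps+O(\eps^2)$. With $\alpha$ as parameter, Proposition~\ref{prop} applies to every closed centred disc in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Theorem~\ref{thm:fill} and Lemma~\ref{lem:closed}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Separable Thermostats}\label{sec:sep}

Let $V$ be a vector field on $T^*\Sigma$, let $F$ and $\zeta>0$ be functions of $\xi$, and put $g=F'\zeta-T\zeta'$. The vector field
\begin{equation}\label{eq:sep}
\Th=-g\,V+\zeta\,\big(\D H(V)-T\dv V\big)\,\partial_\xi
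\end{equation}
preserves the density $\rho\propto e^{-\beta(H+F)}$; compare \cite{ramshaw}. The four thermostats of \cite{butler} are:
\[
\begin{array}{llll}
&V&F&\zeta\\ \hline
\text{Nos\'e--Hoover}&p\,\partial_p&\xi^2/2&1\\
\text{logistic \cite{tbs}}&p\,\partial_p&\ln\cosh\xi&1\\
\text{Watanabe--Kobayashi \cite{wk}}&p^k\partial_p&\xi^2/2&\zeta_l\\
\text{Hoover--Sprott--Hoover \cite{hsh}}&q\,\partial_q+\nu p^3\partial_p&\xi^4/4&1
\end{array}
\]
Here $k,l$ are odd and $\zeta_l$ is the polynomial for which $g=\xi^l$. In the last row $\Sigma=\R$ and $\nu\ge0$.

Put $\Phi(h)=\oint\D H(V)\,\D t=-\oint\iota_V(\D q\wedge\D p)$. By Stokes' theorem $\Phi'=\oint\dv V\,\D t$. Hence
\begin{equation}\label{eq:prod}
b=-g\,\Phi,\qquad c=\zeta\,(\Phi-T\Phi'),\qquad\Psi=T\zeta\rho\,\Phi .
\end{equation}
The last formula holds because its right side satisfies \eqref{eq:ham} and tends to $0$ as $\xi\to\infty$. Condition (2) of definition~\ref{def:th} follows from \eqref{eq:mom}, since $qH_q$ and $pH_p$ have equal averages when $\Sigma=\R$. Condition (3) holds because $\Phi$ increases strictly from $0$ along an edge that starts at a minimum.

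\begin{proof}[Proof of Corollary~\ref{cor}(1)]
In these cases $\dv V>0$, so $\Th$ is stall-free. If $H$ is real-analytic, Theorem~\ref{thm:A} applies. Let $H$ be Morse. If it has a saddle, then an edge that starts at a minimum ends at a saddle vertex, where $\Phi>0$. This is case (a) of Theorem~\ref{thm:B}(2).

If there is no saddle, then $\Psi>0$ in the open strip and all orbits there stay in compact sets. When $\zeta=1$, the field $R$ is constant on the side, so case (b) holds. When $l\ge3$, every critical point of $\Psi$ is degenerate, because $\partial_\xi\Psi=-\rho\,\xi^l\Phi$. By Lemma~\ref{lem:disc} no period annulus is isochronous, which is all that the proof of Theorem~\ref{thm:B}(2) uses.
\end{proof}

\subsection{Watanabe \& Kobayashi}\label{sec:wk}

For $k\ge3$ this thermostat stalls over saddles on $p=0$. Let $H$ be well-behaved and put
\[
G=\Phi-T\Phi'=\oint\big(p^kH_p-kTp^{k-1}\big)\,\D t .
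\]
At a saddle vertex, $G$ has a limit in $[-\infty,\infty)$ along each edge. This limit is a sum of integrals over separatrix arcs. Each arc borders one upper and one lower edge, so the upper limits and the lower limits have the same sum.

Call $T$ \emph{balanced} if at some saddle vertex all of these limits are zero. Each vertex gives at most one such $T$. In \cite{butler} a temperature is excluded as soon as one limit is zero.

\begin{proof}[Proof of Corollary~\ref{cor}(2)]
By Theorem~\ref{thm:fill}, one closed orbit suffices. Suppose there is none. The function $A=\Phi e^{-\beta h}$ satisfies $A'=-\beta e^{-\beta h}G$. Suppose $G(h_1)<0<G(h_2)$ with $h_1<h_2$ on one edge. Then $A$ attains its maximum over $[h_1,h_2]$ only in the interior, and this maximum is positive because $\Phi(h_2)>T\Phi'(h_2)\ge0$. By \eqref{eq:prod} there would be a closed orbit. So once $G$ is negative on an edge, it remains non-positive higher up that edge.

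Call an edge \emph{cold} if $G\le0$ on it. An edge that starts at a minimum is cold, since $A$ starts from $0$ and is positive. If all edges below a saddle vertex are cold, then some upper limit is negative, because $T$ is not balanced. That upper edge is then cold.

As $H$ has no local maximum, $H<h$ inside a contractible cycle of height $h$. So at the lower vertex of a contractible edge, all other edges are contractible and lie below the vertex. By induction on height, all contractible edges are cold.

On the cylinder, the essential edges form a line in $\Gamma_H$. Along it $h$ decreases and then increases, again because there is no local maximum. One of the two essential edges above its lowest vertex is cold, and then so is each later edge in that direction.

In either case some unbounded edge is cold. There $A$ is non-decreasing, and it is eventually positive because $\oint p^k\D q>0$ on high cycles. This contradicts Lemma~\ref{lem:flux}(3).
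\end{proof}

\subsection{A thermostat without invariant tori}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
The saddle $(0,0)$ has energy $T=\frac12$. Put
\[
r=\sqrt{q^2+H}>0,\qquad Z=q^2-1+iqp/r,\qquad\vartheta=-\arg Z .
\]
Direct computation gives
\[
|Z|^2=\frac{(q^4+1)H}{r^2},\qquad
\kappa:=\D\vartheta(X_H)=\frac{(q^2+1)p^2+2q^2(q^4+1)}{(q^4+1)\,r}.
\]
So $\lambda=H\,\D\vartheta=-r^2(q^4+1)^{-1}\im(\bar Z\,\D Z)$ is real-analytic on the whole plane, and $\kappa>0$ except at the saddle.

Define $V$ by $\iota_V(\D q\wedge\D p)=-\lambda$. Then $\D H(V)=H\kappa$, $\dv V=\kappa$ and $\D\vartheta(V)=0$, and $V$ vanishes at the saddle. Let $\Th$ be given by \eqref{eq:sep} with $F=\xi^2/2$ and $\zeta=1$. It is a thermostat, since $\kappa$ has polynomial growth. Where $H>0$, the flow of $Y_\eps$ satisfies
\begin{equation}\label{eq:model}
(\dot\vartheta,\dot H,\dot\xi)=\kappa\cdot\big(1,\,-\eps\xi H,\,\eps(H-T)\big).
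\end{equation}
Hence $L=He^{-\beta(H+\xi^2/2)}$ is a first integral.

For $0<a<\max L$, the set $\{L=a\}$ is the double of a planar region $h_-\le H\le h_+$ with $0<h_-<\frac12<h_+$. This region is a pair of pants, so the level is a closed connected surface of genus two. The two extreme levels are one-dimensional. Thus no level of $L$ contains a torus.

Fix $\eps\ne0$, and call \eqref{eq:model} without the factor $\kappa$ the \emph{model}. In the $(H,\xi)$-plane its orbit $L=a$ is closed and crosses $H=T$ at $\xi=\pm\xi_a$. The times $\tau_+(a)$ and $\tau_-(a)$ spent above and below $H=T$ are real-analytic in $a$. As $a\to0$, one has $\xi_a\to\infty$ and $\tau_-\ge2\xi_a/(|\eps|T)\to\infty$. The variable $\ln H$ moves in a convex potential. Its excursion above $\ln T$ starts with speed $|\eps|\xi_a$ and has height $O(\ln\xi_a)$, so $\tau_+\to0$.

It follows that $j\tau_++k\tau_-$ is non-constant for integers $j,k\ge0$ not both zero. For all but countably many $a$, none of these numbers lies in $2\pi\Z$. For such $a$, every half-orbit of the model is dense in the model torus $L=a$. Moreover, no model orbit visits the pair of points $(\vartheta(0,0),T,\pm\xi_a)$ twice.

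Suppose that $M$ is an invariant torus of $Y_\eps$. Then $L(M)$ is a non-degenerate interval. Take $a$ as above in its interior. The set $M\cap\{L=a\}$ disconnects $M$, so it contains a point other than the two rest points $(0,0,\pm\xi_a)$. The map $\pi_0=(\vartheta,H,\xi)$ sends the orbit of this point to a model orbit, run with the clock $\int\kappa\,\D t$. If the clock were bounded in both directions, both ends of the image would lie in the above pair of points, which is excluded. So the image contains a half-orbit, and by compactness $\pi_0(M\cap\{L=a\})$ is the whole model torus.

Thus the smooth map $\pi_0$ sends the $C^1$ surface $M\cap\{L>0\}$ onto a set of positive volume. This is impossible.
\end{proof}

\subsection{An isochronous thermostat}\label{sec:ak}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Off the axis $q=p=0$, use coordinates $(t,h,\xi)$, where $t$ is the polar angle with $X_H=\partial_t$. Let $x:\R\to(-1,1)$ be the increasing diffeomorphism with $\frac2\pi\sqrt{1-x^2}\,\D x=(2\pi)^{-1/2}e^{-\xi^2/2}\D\xi$. The map
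\[
\phi(h,\xi)=\big(x,\ (1-2e^{-h})\sqrt{1-x^2}\big)
\]
takes the half-plane $h>0$ onto the open unit disc, and takes $\omega$ to a constant multiple of area. It extends across $h=0$ as a local diffeomorphism, sending this line into the unit circle.

Let $\Th_0$ be the pull-back of $(2\pi)^{-1}\partial_\varphi$, with zero $\partial_t$-component. Its $\partial_h$-component is divisible by $h$, and $2h\,\partial_h=q\,\partial_q+p\,\partial_p$. So $\Th_0$ is real-analytic on $P$. Its flux is a multiple of
\[
1-|\phi|^2=4e^{-h}(1-e^{-h})\big(1-x(\xi)^2\big),
\]
whose gradient is integrable. Thus $\Th_0$ is a thermostat, and $\phi$ conjugates the time-$2\pi$ map of $X_H+\eps\Th_0$ to $r_\eps$.

Fix smooth functions $\chi_n(\eps)$ with disjoint supports in $(0,2/n)$, each equal to $1$ near $1/n$. By the Anosov--Katok theorem there is an ergodic map $r_{\eps_n}\circ d_n$ of the disc, where $\chi_n(\eps_n)=1$, and $d_n$ is as close to the identity as we please and agrees with it to infinite order on the boundary. Extend $d_n$ to the plane by the identity. Its generating function can be taken to vanish outside the disc. Multiplying that function by a cut-off in $t$ gives a small isotopy $d_{n,t}$ from the identity to $d_n$, constant near $t=0$ and $t=2\pi$.

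The isotopy $r_{\eps_nt/2\pi}\circ d_{n,t}$ is generated by $\frac{\eps_n}{2\pi}\partial_\varphi+W_n(t)$. Here $W_n$ is periodic in $t$, divergence-free, flat along the boundary and arbitrarily small. Its pull-back by $\phi$ is flat along the axis, so it extends to a smooth $\mu$-preserving field $\widetilde W_n$ on $P$. Choose the $d_n$ so close to the identity that
\[
\Th_\eps=\Th_0+\sum_n\chi_n(\eps)\,\eps_n^{-1}\widetilde W_n
\]
converges with all derivatives on compact subsets of $P\times\R$. This is a smooth thermostat. Off the axis, which is invariant and null, $Y_{\eps_n}$ is the suspension of an ergodic map, so it is ergodic. Almost every orbit is then dense in $P$, and $m(\eps_n)=0$.
\end{proof}

\end{document}
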